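# An analytic ceiling on $(g-2)_\mu$ in GUT-constrained supersymmetry with neutralino dark matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** The largest supersymmetric contribution to $(g-2)_\mu$ allowed for a given neutralino dark matter mass $m_\chi$ has so far been estimated from scans and simplified spectra. We prove a closed-form upper limit on the complete one-loop contribution. It holds for every composition of the neutralino, for arbitrary CP phases and gaugino mass ratios, and with no cutoff on the higgsino mass. The limit has one branch proportional to $\tan\beta/m_\chi^2$ and one proportional to $1/m_\chi$, and explicit spectra reach about 90% of each leading coefficient. For a 1.1 TeV thermal higgsino with $\tan\beta\le60$ and $|A_\mu|\le13$ TeV we obtain $|a_\mu^{\rm SUSY}|<7.9\times10^{-10}$, whatever the gaugino and slepton masses. A similar limit holds for every neutralino at least this heavy under a condition on the staus that is typical of unified models. Under that condition, for $\tan\beta\le60$ and $|A_\mu|\le10$ TeV, an excess of the size reported in 2021 requires $m_\chi<860$ GeV.

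## I. Introduction

In 2021 the measured anomalous magnetic moment of the muon, $a_\mu=(g-2)_\mu/2$, exceeded its Standard Model (SM) value by $(25.1\pm5.9)\times10^{-10}$ [1]. The final Fermilab result [2] and the lattice-based SM prediction [3] now give

$$\delta a_\mu=(3.8\pm6.3)\times10^{-10},\tag{1}$$

with a $2\sigma$ range from $-8.8\times10^{-10}$ to $16.5\times10^{-10}$ [4]. The disagreement among evaluations of the hadronic vacuum polarisation is unresolved, so the central value may move again. It is therefore useful to know how large the supersymmetric (SUSY) contribution can be, with either sign, independently of any particular value of $\delta a_\mu$.

Chakraborti, Roszkowski and Trojanowski [5] addressed this question by scanning six models with boundary conditions at the grand unification (GUT) scale. With non-universal gaugino masses they could fit the 2021 value for a lightest superpartner (LSP) of mass $m_\chi\lesssim400$ GeV, or up to 730 GeV when their global fit was relaxed. A benchmark line in the Minimal Supersymmetric Standard Model (MSSM) suggested a maximum near 900 GeV. Their higgsino and wino solutions supplied only a small part of the dark matter (DM).

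Later work has also been numerical. Ellis, Olive and Spanos [6] reached about $20\times10^{-10}$ with non-universal gaugino masses and $\mu\sim8$ TeV. Hamaguchi, Niki and To [7] found $|a_\mu^{\rm SUSY}|\lesssim12\times10^{-10}$ for bino–slepton coannihilation with a decoupled wino, after imposing recent LHC and LZ data.

A scan cannot exclude points that it has not visited. This matters here because the bino–smuon loop grows with $\mu$. The general MSSM mass limits [8–11] also come from scans, with $|\mu|$ cut off at 1–3 TeV in Refs. [9,11]. Very large $\mu$ has been studied separately for bino-dominated contributions, using the stau mass and vacuum stability [12–14]. We know of no proved limit that covers both regimes and the region between them.

In this paper we derive such a limit, Eqs. (7)–(9). It turns the link between a large $a_\mu^{\rm SUSY}$ and a light LSP found in Ref. [5] into an inequality, valid with complex parameters and exact mixing. Two ingredients come from earlier work. The use of the stau to restrict smuon mixing is taken from Refs. [9,12]. Writing mass-eigenstate amplitudes as functions of mass matrices is the basis of the flavour expansion theorem [15]. What we add are global bounds on the loop integrals and on everything that the mass insertion approximation omits.

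Sec. II gives the amplitude and states the limit. Sec. III A relates it to GUT boundary conditions, Sec. III B contains the proof, and Sec. III C draws the consequences for DM. Sec. IV is a summary.

## II. One-loop supersymmetric contribution to $(g-2)_\mu$

We use the conventions of Ref. [9] and assume no slepton flavour mixing. With $t=\tan\beta$, the neutralino, chargino and smuon mass matrices are

$$X_N=\begin{pmatrix}M_1&0&-c_\beta s_Wm_Z&s_\beta s_Wm_Z\\0&M_2&c_\beta m_W&-s_\beta m_W\\-c_\beta s_Wm_Z&c_\beta m_W&0&-\mu\\s_\beta s_Wm_Z&-s_\beta m_W&-\mu&0\end{pmatrix},$$

$$X_C=\begin{pmatrix}M_2&\sqrt2s_\beta m_W\\\sqrt2c_\beta m_W&\mu\end{pmatrix},\qquad S=\begin{pmatrix}S_{LL}&S_{LR}\\S_{LR}^*&S_{RR}\end{pmatrix}.\tag{2}$$

Here $S_{LR}=m_\mu(A_\mu^*-\mu t)$ and $S_{LL}=b_\nu-m_W^2\cos2\beta$, where $b_\nu$ is the squared mass of the muon sneutrino. The eigenvalues are defined by $N^*X_NN^\dagger={\rm diag}(m_i)$, $U^*X_CV^\dagger={\rm diag}(m_l)$ and $ZSZ^\dagger={\rm diag}(b_j)$.

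Throughout, $u=1-z$ and integrals over $z$ run from 0 to 1. In Feynman-parameter form the one-loop result [9,16] is

$$a_\mu^{\rm SUSY}=\frac{m_\mu}{16\pi^2}\int dz\Bigg\{\sum_{i,j}\frac{2zu\,m_i{\rm Re}(n^L_{ij}n^R_{ij})-zu^2m_\mu(|n^L_{ij}|^2+|n^R_{ij}|^2)}{zm_i^2+ub_j}+\sum_l\frac{2z^2m_l{\rm Re}(c^L_lc^R_l)+z^2u\,m_\mu(|c^L_l|^2+|c^R_l|^2)}{zm_l^2+ub_\nu}\Bigg\}.\tag{3}$$

With $y=gm_\mu/(\sqrt2m_Wc_\beta)$, the couplings are $c^L_l=-gV_{l1}$, $c^R_l=yU_{l2}$ and

$$n^L_{ij}=\tfrac1{\sqrt2}(gN_{i2}+g'N_{i1})Z^*_{j1}-yN_{i3}Z^*_{j2},\qquad n^R_{ij}=\sqrt2g'N_{i1}Z_{j2}+yN_{i3}Z_{j1}.$$

All our statements concern Eq. (3), and all masses are eigenvalues of the matrices above. We take $g^2=0.42$, $g'^2=0.13$, $m_Z=91.2$ GeV and $m_W=c_Wm_Z$, with $c_W^2=g^2/(g^2+g'^2)$.

We make two assumptions:

1. The lightest neutralino has mass $m_\chi\ge200$ GeV, and no chargino or slepton is lighter.
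2. $1\le\tan\beta\le62$, so that $y^2<0.0015$.

The complex parameters $M_1$, $M_2$, $\mu$, $A_\mu$ and the slepton masses are otherwise free. We define

$$m^2=m_\chi^2-m_W^2,\qquad\eta=\frac{m_Z^2}{m^2}<\frac14,\qquad r=\frac{|\mu|}m,\qquad T=\tan\beta+1+\frac{|A_\mu|}{6m}.\tag{4}$$

Smuon mixing enters through a single number $k$. Let $\Delta_L=S_{LL}-m_\chi^2$, $\Delta_R=S_{RR}-m_\chi^2$ and $\bar b=\frac12{\rm tr}\,S$, and set

$$\kappa=\frac{|S_{LR}|}{\sqrt{\Delta_L\Delta_R}},\qquad\hat\kappa=\frac{2\kappa}{1+\sqrt{1-\kappa^2}},\qquad k=\min\Big\{\hat\kappa,\frac{2|S_{LR}|}{\bar b}\Big\}.\tag{5}$$

The first assumption implies $\kappa\le1$. If $S_{LR}=0$ we put $\kappa=0$. The limit is built from

$$a_W=\frac{2.5\,m_\mu^2\,T(1+3\eta)}{192\pi^2m^2},\qquad a_B=\frac{0.132\,m_\mu k}{192\pi^2m},\qquad a_0=\frac{0.54\,m_\mu^2}{192\pi^2m^2}.\tag{6}$$

**Main result.** Every spectrum satisfying the two assumptions obeys

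$$|a_\mu^{\rm SUSY}|\le a_W\qquad\text{if }r\le7,\tag{7}$$

$$|a_\mu^{\rm SUSY}|\le\Big(1+\frac{9\eta}r\Big)a_B+\frac{1.56}r\,a_W+a_0\qquad\text{if }r\ge7,\tag{8}$$

and, for any $\mu$,

$$|a_\mu^{\rm SUSY}|\le B+\frac{a_W^2}{6B}+a_0,\qquad B=\max\big\{(1+1.3\eta)a_B,\ 0.8\,a_W\big\}.\tag{9}$$

Apart from the small term $a_0$, Eq. (9) exceeds the larger of $a_W$ and $(1+1.3\eta)a_B$ by at most one sixth. The maxima of the wino and bino loops therefore cannot be added together.

## III. GUT-constrained supersymmetry and the ceiling on $(g-2)_\mu$

### A. Classes of GUT-constrained scenarios

Equation (7) needs no information about the boundary conditions. For heavier higgsinos, a model enters only through $k$.

The six models of Ref. [5] all have generation-independent slepton soft terms at the GUT scale. Neglecting the muon Yukawa coupling, the one-loop renormalisation group equations [17] give the diagonal stau entries as $S_{LL}-\delta_\tau$ and $S_{RR}-2\delta_\tau$, where

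$$\delta_\tau=\frac1{8\pi^2}\int_{M_{\rm SUSY}}^{M_{\rm GUT}}\frac{dQ}Q\,y_\tau^2\big(m_{H_d}^2+m_{L_3}^2+m_{E_3}^2+|A_\tau|^2\big).$$

Neither stau is lighter than the LSP, so $m_\tau^2|A_\tau^*-\mu t|^2\le(\Delta_L-\delta_\tau)(\Delta_R-2\delta_\tau)$. Hence

$$\kappa\le\frac{m_\mu}{m_\tau}R_\tau,\qquad R_\tau=\left|\frac{A_\mu^*-\mu t}{A_\tau^*-\mu t}\right|\sqrt{\Big(1-\frac{\delta_\tau}{\Delta_L}\Big)\Big(1-\frac{2\delta_\tau}{\Delta_R}\Big)}.\tag{10}$$

In particular, **$R_\tau\le1$ implies $k<0.06$**. This is the typical situation, since running normally lowers the stau masses and the first factor is close to one when $\mu t$ dominates the trilinear terms. It is not automatic. For example, a large negative $m_{H_d}^2$ reverses the sign of $\delta_\tau$ [18]. Such a point should be treated with its own value of $R_\tau$.

For **arbitrary stau masses** we can use vacuum stability instead. The numerical fit for the smuon direction, Eq. (14) of Ref. [12], reads

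$$|S_{LR}|\le0.88\Big[101\big(\sqrt{m_Lm_R}+m_L+1.03m_R\big)-2.27\times10^4+\frac{2.97\times10^6}{m_L+m_R}-1.14\times10^8\Big(\frac1{m_L^2}+\frac{0.983}{m_R^2}\Big)\Big]$$

in GeV units, where $m_{L,R}$ are the soft masses. The last three terms have a negative sum in our mass range, and $m_L^2+m_R^2\le2\bar b$. Thus $|S_{LR}|\le270\ {\rm GeV}\sqrt{\bar b}$, and

$$k\le540\ {\rm GeV}/m.\tag{11}$$

Results based on Eq. (11) inherit the accuracy of that fit. Equations (7)–(9) do not depend on it.

### B. Derivation of the limit

We set $m=1$. Every column of $X_N$ has norm at least $m_\chi$. Applied to the first three columns, this gives $|M_1|,|M_2|,r\ge1$, because $s_W^2$ and $c_\beta^2$ are both below $c_W^2$. Two non-increasing functions will describe the decoupling of the higgsinos:

$$v(r)=\min\{1,2/r\},\qquad w(r)=\frac1r\min\Big\{1+\frac45\ln r,\ \frac85\Big\}.$$

*a. Elementary integrals.* For $M\ge1$ let $\theta=M^2-1$ and $D=zM^2+u=1+z\theta$. Then

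$$M\!\int\frac{zu}{D}dz\le\frac16,\qquad M\!\int\frac{zu^2}{D^2}dz\le\frac1{12},\qquad M^2\!\int\frac{z^2u}{D^2}dz\le\frac1{12}.\tag{12}$$

For the first inequality, symmetrise under $z\leftrightarrow u$. The integrand becomes $cp/[1+4p(c^2-1)]$, with $p=zu$ and $c=(M+1/M)/2\ge1$. This is concave in $p$, whose mean is $1/6$. Jensen's inequality bounds the integral by $c/(2+4c^2)\le1/6$.

For the other two, use $D^2\ge1+2z\theta$ and apply Jensen's inequality to the concave function $z/(1+2z\theta)$. The weight $u^2$ has total $1/3$ and mean $z=1/4$, which gives $M/[6(1+M^2)]\le1/12$. The weight $zu$ has total $1/6$ and mean $z=1/2$, which gives $1/12$.

*b. Gaugino–higgsino integrals.* For $M,b\ge1$ define

$$\{I_C,\ I_N\}(M,b)=Mr\int\frac{\{z^3,\ z^2u\}\,dz}{(zM^2+ub)(zr^2+ub)}.$$

These satisfy

$$0\le I_N\le\frac{v(r)}{12},\qquad I_C-\frac12I_N\le\frac5{24}w(r).\tag{13}$$

The Cauchy–Schwarz inequality and the third part of Eq. (12) give $I_N\le1/12$. The estimate $zr/(zr^2+ub)\le1/r$ and the first part give $I_N\le1/(6r)$.

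For the second claim, write $I_C-\frac12I_N=F/(2Mr)$, where

$$F(x_1,x_2)=\int(3z-1)\,p_1p_2\,dz,\qquad p_i=\frac z{z+ux_i},\qquad x_1=\frac b{M^2},\quad x_2=\frac b{r^2}.$$

Discarding the region $z<1/3$, and using $p_i\le1$ and $p_1(1-p_1)\le1/4$, we find

$$F\le\frac23,\qquad-x_1\frac{\partial F}{\partial x_1}=\int(3z-1)\,p_1(1-p_1)p_2\,dz\le\frac16.$$

The same holds for $x_2$.

If $x_1,x_2\ge1$, then $p_1(1-p_1)p_2=u\,f(z)$, where $f=x_1z^2/[(z+ux_1)^2(z+ux_2)]$ increases with $z$. The last integral is then at least $f(1/3)\int(3z-1)u\,dz=0$. So $F$ is non-increasing in both arguments in this region, and $F\le F(1,1)=5/12$ there.

In general, we raise any $x_i<1$ to one using the derivative bound. Since $b\ge1$, this gives $F\le\frac5{12}+\frac13\ln(Mr)$. Together with $F\le2/3$, we obtain $F/(2Mr)\le\frac5{24}w(Mr)\le\frac5{24}w(r)$.

*c. Smuon mixing.* For $s\ge0$,

$$\det(S+s)\ge(1+s)\big[1+s+2(\bar b-1)\big],\qquad\frac{|S_{LR}|}{\det(S+s)}\le\frac{\hat\kappa}{4(1+s)}.\tag{14}$$

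The first inequality follows from $b_1,b_2\ge1$. For the second, put $P=m_\chi^2+s\ge1+s$ and $d=\sqrt{\Delta_L\Delta_R}$. Then $|S_{LR}|=\kappa d$, while

$$\det(S+s)\ge P^2+2Pd+(1-\kappa^2)d^2\ge2Pd\big(1+\sqrt{1-\kappa^2}\big).$$

Now define $I_L(M)=M\int zu^2dz/\det(zM^2+uS)$. For every $M\ge1$,

$$I_L\le\frac1{12\bar b},\qquad|S_{LR}|\,I_L\le\frac k{24}.\tag{15}$$

To see this, use Eq. (14) at $s=zM^2/u$. Its second part and Eq. (12) give $|S_{LR}|I_L\le\hat\kappa/24$. Its first part gives

$$I_L\le\int\frac{\xi\,d\nu}{1+2(\bar b-1)\xi},\qquad\xi=\frac uD,\qquad d\nu=\frac{Mzu}D\,dz.$$

By Eq. (12), $\int d\nu\le1/6$ and $\int\xi\,d\nu\le1/12$. Jensen's inequality then yields $1/I_L\ge12+12(\bar b-1)$, which completes Eq. (15).

We also need the matrix $\rho(s)=sS(S+s)^{-3}$. Its entry $\rho_{LR}$ is $S_{LR}$ times the divided difference of $sb/(b+s)^3$ between $b_1$ and $b_2$. The $b$-derivative of this function is bounded in modulus by $2s/(b+s)^3$. Integrating that bound between $b_1$ and $b_2$ gives

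$$|\rho_{LR}|\le\frac{s\,|S_{LR}|}{\det(S+s)}\Big(\frac1{b_1+s}+\frac1{b_2+s}\Big)\le\frac{2s\,|S_{LR}|}{(1+s)\det(S+s)}.$$

We insert each part of Eq. (14) in turn. For the first we repeat the Jensen step, now with $\xi=1/(1+s)$ and $d\nu=s\,ds/(1+s)^3$, for which $\int d\nu=1/2$ and $\int\xi\,d\nu=1/6$. The result is

$$\int_0^\infty\frac{|\rho_{LR}|}{1+s}\,ds\le\min\Big\{\frac{|S_{LR}|}{1+2\bar b},\frac{\hat\kappa}4\Big\}\le\min\Big\{\frac{|S_{LR}|}3,\frac k4\Big\}.\tag{16}$$

*d. Gaugino–higgsino mixing.* Let $G=X_N(X_N^\dagger X_N+s)^{-1}$, so that $G_{ab}=\sum_iN_{ia}N_{ib}m_i/(m_i^2+s)$. Define $G^C$ from $X_C$ in the same way, and let $\rho_C=b_\nu^2/(b_\nu+s)^3$. Substituting $s=ub/z$ for each scalar eigenvalue $b$, the terms of Eq. (3) proportional to $m_i$ and $m_l$ become exactly

$$\frac{m_\mu}{8\pi^2}{\rm Re}\int_0^\infty ds\Big\{-gyG^C_{21}\rho_C+\frac y{\sqrt2}(gG_{23}+g'G_{13})\rho_{LL}-\sqrt2g'yG_{13}\rho_{RR}+g'(g'G_{11}+gG_{12})\rho_{LR}-y^2G_{33}\rho_{RL}\Big\}.\tag{17}$$

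The weights $\rho_C$, $\rho_{LL}$ and $\rho_{RR}$ are non-negative, and each integrates to $1/2$.

For either fermion mass matrix write $X=X_0+X_1$, where $X_0$ is its value at $m_Z=0$. Introduce

$$H=\begin{pmatrix}0&X^\dagger\\X&0\end{pmatrix}=H_0+H_1,\qquad R=(H-i\sqrt s)^{-1},\qquad R_0=(H_0-i\sqrt s)^{-1}.$$

The lower left block of $R$ is $G$ or $G^C$. We use the following properties:

- $R$ and $R_0$ have operator norm at most $(1+s)^{-1/2}$. On the higgsinos, $R_0$ has norm $(r^2+s)^{-1/2}$.
- $R_0$ does not mix the bino, wino and higgsino sectors, while $H_1$ only connects gauginos with higgsinos.
- For charginos $\|H_1\|=\sqrt2m_Ws_\beta$. For neutralinos $\|H_1\|=m_Z$, reduced to $s_Wm_Z$ on the bino and $c_Wm_Z$ on the wino.

The resolvent satisfies the exact identities

$$R=R_0-R_0H_1R=R_0-RH_1R_0=R_0-R_0H_1R_0+R_0H_1RH_1R_0.\tag{18}$$

The lower left block of $-R_0H_1R_0$ is

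$$s(X_0X_0^\dagger+s)^{-1}X_1(X_0^\dagger X_0+s)^{-1}-G_0X_1^\dagger G_0,$$

with $G_0=X_0(X_0^\dagger X_0+s)^{-1}$. Inserted in the first three terms of Eq. (17), it gives

$$\frac{m_\mu^2}{8\pi^2}{\rm Re}\int_0^\infty ds\Big\{g^2K_2\big(\rho_C-\tfrac12\rho_{LL}\big)+g'^2K_1\big(\tfrac12\rho_{LL}-\rho_{RR}\big)\Big\},\qquad K_a=\frac{M_a\mu t-s}{(|M_a|^2+s)(r^2+s)}.\tag{19}$$

To bound the remainder in a gaugino–higgsino entry, expand the middle $R$ in the last term of Eq. (18) once more, from the gaugino end. The term quadratic in $H_1$ has no such entry. What is left contains three factors of $H_1$, two higgsino factors $R_0$, one gaugino factor $R_0$ and one $R$. The remainders $\delta G$ therefore obey

$$\big\{|\delta G^C_{21}|,\ |\delta G_{13}|,\ |\delta G_{23}|\big\}\le\frac{\{(\sqrt2m_Ws_\beta)^3,\ s_Wm_Z^3,\ c_Wm_Z^3\}}{(1+s)(r^2+s)}.\tag{20}$$

By the first identity in Eq. (18), the higgsino block of the neutralino resolvent has norm at most $(1+\sqrt\eta)/r\le3/(2r)$. The last identity, together with $s_W(g's_W+gc_W)=g'$, then gives

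$$\Big|g'(g'G_{11}+gG_{12})-\frac{g'^2M_1}{|M_1|^2+s}\Big|\le\frac{3g'^2\eta}{2r(1+s)}.\tag{21}$$

*e. The individual contributions.* We now bound every part of Eq. (3), in units of $m_\mu^2/(192\pi^2m^2)$. We write $\phi_a=\arg(M_a\mu)$. The symbols $\langle\cdot\rangle_L$ and $\langle\cdot\rangle_R$ denote averages over the $b_j$ with weights $|Z_{j1}|^2$ and $|Z_{j2}|^2$.

1. **Terms not included in Eq. (17).** All denominators are at least one. By unitarity, the chargino term lies between $0$ and $g^2+y^2$, and the neutralino term between $-(g^2+5g'^2)/2-2y^2$ and $0$. Their sum has modulus below $0.54$.

2. **The $-s$ part of $K_a$.** We have $s/[(|M_a|^2+s)(r^2+s)]\le(|M_a|+r)^{-2}\le1/(4r)$. This part is therefore bounded by $3(g^2+g'^2)/r=1.65/r$.

3. **The rest of the wino term in Eq. (19).** At $M=|M_2|$ it equals
$$24g^2t\cos\phi_2\big[I_C(b_\nu)-\tfrac12\langle I_N\rangle_L\big].$$
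The function $I_N$ is convex and decreasing in $b$, and $\langle b\rangle_L=S_{LL}\le b_\nu+m_W^2$. Raising $b$ by $m_W^2$ multiplies each of its two denominators by at most $1+m_W^2$. Hence $\langle I_N\rangle_L\ge(1-2m_W^2)I_N(b_\nu)$. By Eq. (13), the bracket lies between $-v/24$ and $5w/24+m_W^2v/12$. Since $v\le5w$, the term is bounded by $g^2t(5w+2c_W^2\eta v)$.

4. **The remainders of Eq. (20).** The integral of $1/[(1+s)(r^2+s)]$ against $\rho_C$ is at most $\min\{1/4,1/(3r^2)\}\le v/4$. Against $\rho_{LL}$ or $\rho_{RR}$ it is at most $v/12$. Using $1/c_\beta\le t+1$, these terms are bounded by
$$\big[12c_W^2g^2t+(g^2+3g'^2)(t+1)\big]\eta v.$$

5. **The leading bino terms.** The rest of Eq. (19) and the leading part of the $\rho_{LR}$ term in Eq. (17) sum, at $M=|M_1|$, to
$$24g'^2\Big\{t\cos\phi_1\big[\tfrac12\langle I_N\rangle_L-\langle I_N\rangle_R\big]-\frac{{\rm Re}(M_1S_{LR})}{|M_1|m_\mu}I_L\Big\}.$$
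Equations (13) and (15) bound this by $g'^2(2tv+k/m_\mu)$. Alternatively, the $\mu t$ part of $S_{LR}$ adds $+rI_L$ inside the square bracket, which then lies between $-v/12$ and $(v+2r)/24$. This gives a second bound, $g'^2[t(v+2r)+2|A_\mu|]$.

6. **The remainder of Eq. (21).** By Eq. (16) and $|S_{LR}|\le m_\mu(tr+|A_\mu|)$, it is bounded by $g'^2\eta\min\{12(t+|A_\mu|),\ 9k/(rm_\mu)\}$.

7. **The last term of Eq. (17).** Its modulus is at most $24y^2|S_{LR}|\sum_i|N_{i3}|^2I_L(m_i)/m_\mu$. By Eq. (15), this is at most $y^2\min\{2(tr+|A_\mu|),\ k/m_\mu\}$.

The terms proportional to $\eta$ in items 3 and 4 total at most $5.31(t+1)\eta v$.

*f. Summing the contributions.* For $r\le7$ we use the bounds that do not contain $k$. Their sum is at most

$$t\,h(r)+2.19+0.263|A_\mu|+\eta\big[6.87(t+1)+1.56|A_\mu|\big],\qquad h=2.1w+0.13v+0.263r.\tag{22}$$

Here $h(1)=2.493$. On $[1,e^{3/4}]$, the function $-w'=(0.2+0.8\ln r)/r^2$ has a single interior maximum and exceeds $0.178$ at both ends, so $h$ decreases. On $[e^{3/4},7]$, $h=3.62/r+0.263r$ is convex, with endpoint values below $2.27$ and $2.36$. Thus $h\le2.5$ throughout. Since $\eta<1/4$, Eq. (22) is at most $2.5T(1+3\eta)$. This proves Eq. (7).

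For $r\ge7$ we have $w=1.6/r$ and $v=2/r$. The bounds containing $k$ give a total of at most

$$0.54+\frac{1.65+3.88t+10.62\eta(t+1)}r+0.132\Big(1+\frac{9\eta}r\Big)\frac k{m_\mu}.$$

The middle numerator is at most $3.88T(1+3\eta)$, and $3.88/2.5<1.56$. This proves Eq. (8).

Finally, for $r\ge7$ we have $k\le2|S_{LR}|\le2m_\mu Tr$. Equation (8) then implies

$$|a_\mu^{\rm SUSY}|-a_0\le\frac{1.56\,a_W}r+\min\{0.1056\,r\,a_W,\ B\}.$$

The right side is convex up to $r_*=B/(0.1056\,a_W)>7$ and decreases beyond it. It is below $a_W$ at $r=7$ and below $B+a_W^2/(6B)$ at $r_*$. Because $B\ge0.8a_W$, we also have $B+a_W^2/(6B)>a_W$. Combined with Eq. (7), this proves Eq. (9).

### C. Results

*a. Sharpness of the limit.* Two families of flavour-universal spectra show that the leading coefficients cannot be lowered much.

First take $A_\mu=0$ and $M_2=\mu=m_L=m_R=M_1+3m_Z$, with $M_1>0$. The neutralino is the LSP. As $M_1\to\infty$, the contribution tends to the known degenerate value [16]

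$$\frac{m_\mu^2}{192\pi^2m_\chi^2}\big[(5g^2+g'^2)\tan\beta+O(1)\big].$$

The coefficient $2.5$ in $a_W$ therefore cannot be replaced by anything below $2.23$ at large $\tan\beta$.

Next take $M_1=M$, $M_2=2M$, vanishing trilinear terms, and $\Delta_L=\Delta_R=m_\tau\mu t=2M^2$. The lighter stau is degenerate with the LSP, and $\kappa=m_\mu/m_\tau$. As $M\to\infty$, only the $S_{LR}$ term of item 5 and item 7 can contribute at order $1/M$. In this limit

$$24|S_{LR}|I_L\ge48\kappa\int\frac{zu^2\,dz}{(1+2u)^2}=3(8-7\ln3)\,\kappa\simeq0.929\,\kappa.$$

Allowing for item 7, the contribution is at least $0.90\,a_B$. The $1/m_\chi$ behaviour is thus the best that the LSP condition alone can give. Vacuum stability removes this family at large $M$, and Eq. (11) restores a $1/m_\chi^2$ law.

*b. The neutralino mass.* Table I lists values of the right side of Eq. (9). This expression increases with $a_W$ and $a_B$, so each entry also applies to all larger masses and smaller $T$. The value $T=63$ covers $\tan\beta\le60$ with $|A_\mu|\le12m$. The value $T=12$ covers $\tan\beta\le10$ with $|A_\mu|\le6m$.

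| $m_\chi$ [GeV] | $k=0.06$, $T=12$ | $k=0.06$, $T=63$ | $k=540\ {\rm GeV}/m$, $T=63$ |
|---|---|---|---|
| 430 | 13.18 | 60 | 239 |
| 860 | 5.5 | 13.24 | 56 |
| 1100 | 4.2 | 8.0 | 34 |
| 1750 | 2.6 | 3.2 | 13.19 |
| 2800 | 1.6 | 1.8 | 5.2 |

TABLE I. Upper limits on $|a_\mu^{\rm SUSY}|$ from Eq. (9), in units of $10^{-10}$ and rounded upwards.

The lower $2\sigma$ edge used in Ref. [5] is $13.3\times10^{-10}$. For $R_\tau\le1$, reaching it requires

$$m_\chi<860\ {\rm GeV}\quad(T\le63),\qquad m_\chi<430\ {\rm GeV}\quad(T\le12).\tag{23}$$

The first number lies within 18% of the heaviest solution found in Ref. [5], at 730 GeV. Within this class, no enlargement of the mass ranges and no choice of phases can produce a solution beyond Eq. (23).

For arbitrary stau masses the limit is 1.75 TeV. As a comparison, Ref. [12] found a maximal smuon mass of 1.9 TeV for a bino contribution of $10.1\times10^{-10}$. For that contribution, Eqs. (9) and (11) give $m_\chi<2.0$ TeV at $T\le63$, with winos and higgsinos allowed at any mass.

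*c. Higgsino and wino dark matter.* Without coannihilation with other superpartners, a thermal higgsino supplies all the DM near 1.1 TeV [19] and a thermal wino near 2.8 TeV [20].

A higgsino LSP has $r\simeq1$, so Eq. (7) applies with no condition on $R_\tau$ or on the vacuum. At 1.1 TeV it gives

$$|a_\mu^{\rm SUSY}|<0.125\,T\times10^{-10},\tag{24}$$

which is below $7.9\times10^{-10}$ for $T\le63$. For the wino, Table I gives $1.8\times10^{-10}$ if $R_\tau\le1$ and $5.2\times10^{-10}$ for arbitrary stau masses.

The absence of such solutions to the 2021 anomaly in Ref. [5] is therefore independent of the six models chosen there. These limits also lie inside the $2\sigma$ range of Eq. (1) for both signs. At one loop and for $T\le63$, the present measurement excludes no thermal higgsino spectrum. For $R_\tau\le1$ it excludes no spectrum at all with $m_\chi\ge1.1$ TeV.

*d. Higher orders and other constraints.* The inequalities are exact for Eq. (3), but we have not proved them beyond one loop. Photonic logarithms lower the result by 7–9% [9]. Resummation of the muon Yukawa coupling changes it by roughly 10% at large $\tan\beta$ when the masses are comparable [21], and by more at very large $\mu\tan\beta$ [12]. Some two-loop terms are not proportional to the one-loop result [22]. The margin between Eq. (24) at $T=63$ and the negative edge of Eq. (1) is comparable to these corrections.

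We have not used the Higgs mass, the relic density or direct searches. Scans that impose them find lower maxima in particular models, such as the 400 GeV of Ref. [5] or the $12\times10^{-10}$ of Ref. [7]. Our limit does not replace those model-specific numbers.

## IV. Conclusions

We have proved a ceiling on the complete one-loop SUSY contribution to $(g-2)_\mu$ for a neutralino LSP above 200 GeV. It depends only on the LSP mass, $\tan\beta$, $|A_\mu|$ and one measure of smuon mixing, which the stau mass controls in GUT-constrained models. It covers all gaugino mass patterns, phases and higgsino masses, and its two leading coefficients are within about 12% of the best possible.

The need for a light neutralino, previously inferred from scans, now follows from an inequality. Within the stated ranges, thermal higgsino and wino DM could not have produced the 2021 excess at one loop, and neither conflicts with the present value. If a discrepancy reappears as the SM prediction improves, Eq. (9) converts it directly into an upper limit on the DM mass.
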